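\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\als}{\alpha_s}
\newcommand{\br}{{\bf r}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bD}{{\bf D}}
\newcommand{\pol}{\boldsymbol{\varepsilon}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\TT}{T_1\!\cdot\! T_2}
\newcommand{\nn}{\nonumber}

\title{The QCD Static Energy: Five-Loop Logarithms and Their Resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use potential NRQCD (pNRQCD) to obtain all the logarithmic terms of the static quark--antiquark energy at five loops, $\als^6\ln^k\als$ with $k=1,2,3$. We also sum in closed form the N$^4$LL terms $\als^{5+n}\ln^n\als$ for all $n\ge1$. Both results go one order beyond the published ones. We find that the published N$^3$LL energy lacks a term, which starts at $\als^6\ln^2\als$.
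\end{abstract}

\section{Introduction}

Effective field theories allow the interaction of a heavy quark with a heavy antiquark to be computed one scale at a time. In the static limit there are two scales: the soft scale $1/r$, and the ultrasoft scale $\Delta\equiv V_o-V_s\sim\als/r$, which is the gap between the octet and singlet potentials. pNRQCD \cite{pNRQCD,long} describes the second and stores the first in its matching coefficients. We assume $1/r\gg\Delta\gg\Lambda_{QCD}$, take $n_f$ massless flavours and discard power corrections in $\Lambda_{QCD}$. The static energy is then
\begin{equation}
E_0(r)=V_s(r,\mu)+\delta_{US}(r,\mu),
\end{equation}
where $\mu$ is the matching scale. The ratio of the two scales produces logarithms of $\als$ \cite{ADM}. We call N$^k$LL the terms $\als^{k+1+n}\ln^n\als$.

The first logarithm appears at three loops \cite{short}. This is the accuracy of the static potential in the pNRQCD Lagrangian of Ref.~\cite{source}. The N$^2$LL terms were summed in Ref.~\cite{PS}, which also showed that the dipole coefficients $V_A$ and $V_B$ do not run at one loop, contrary to Refs.~\cite{long,source}. The four-loop logarithms were obtained in Ref.~\cite{N4LO} from the two-loop chromoelectric correlator \cite{EJ}, and their N$^3$LL resummation was given in Ref.~\cite{N3LL}. Together with the three-loop constant \cite{threeloop}, these are, to our knowledge, the most accurate published results. They underlie the determinations of $\als$ from the static energy \cite{lattice}.

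Here we go to the next order. The three-loop correlator is available from Braun, Chetyrkin and Kniehl \cite{BCK1,BCK2}, but it is not enough. At this order $V_A$ differs from one, and higher terms of the multipole expansion contribute for the first time, both to the matching and to the running. We compute these effects. The main results are Eqs.~(\ref{fixed})--(\ref{resummed}). We do not compute the non-logarithmic four- and five-loop constants.

\section{Theoretical Framework and Results}

\subsection{pNRQCD: fields and colour operators}

The quark and the antiquark sit at $\bx_{1,2}=\pm\br/2$ and have colour generators $T_1^b$ and $T_2^b$. Straight Wilson lines transport their colour to the origin, where the pair is described by a singlet field S and an octet field O. We define
\[
Q^b=T_1^b+T_2^b,\qquad t^b=\tfrac12(T_1^b-T_2^b),\qquad X^b=f^{bce}T_1^cT_2^e .
\]
With $C_A=N_c$ and $C_F=(N_c^2-1)/(2N_c)$, the commutation relations give
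\begin{gather}
\TT=\tfrac12Q^2-C_F,\qquad t^bt^b=C_F-\tfrac14Q^2,\qquad [t^b,t^c]=\tfrac i4f^{bce}Q^e,
\label{col1}\\
[\TT,t^b]=iX^b,\qquad
f^{ceb}\{X^c,Q^e\}=-i[Q^2,X^b]=-2\,[\TT,[\TT,t^b]].
\label{col2}
\end{gather}

We take $\nu=e^{-\gamma_E}/r$ as the soft scale and write, in the $\overline{\rm MS}$ scheme,
\[
\als\equiv\als(\nu),\quad a=\frac{\als}{4\pi},\quad a_\mu=\frac{\als(\mu)}{4\pi},\quad
\frac{da_\mu}{d\ln\mu}=-2a_\mu^2(\beta_0+\beta_1a_\mu+\beta_2a_\mu^2+\dots).
\]
Coefficients written without colour factors refer to $N_c=3$. In particular, $\beta_0=11-\frac23n_f$ and $\beta_1=102-\frac{38}3n_f$.

\subsection{Power counting}

The only scale in an on-shell ultrasoft loop is $\Delta$, and $r\Delta\sim\als$. Consider a graph whose vertices carry $n$ powers of $r$ and whose couplings and matching coefficients carry $k$ powers of $\als$. By dimensional analysis it contributes
\begin{equation}
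\frac{dV_{s,o}}{d\ln\mu}\sim\als^k\,r^n\Delta^{n+1}\sim\frac{\als^{k+n+1}}{r},
\qquad
\frac{dV_A}{d\ln\mu}\sim\als^k(r\Delta)^{n-1}\sim\als^{k+n-1}.
\end{equation}
We need $dV_s/d\ln\mu$ through $\als^6$, that is, $n+k\le5$. Since it starts at $\als^4$, the coefficients $V_A$ and $\Delta$ that enter it must be matched through relative order $\als^2$. Their logarithmic derivatives are needed through $\als^3$, which for $V_A$ means $n+k\le4$.

\subsection{pNRQCD: the static Lagrangian}
\label{seclag}

The relevant terms are
\begin{align}
{\cal L}={}&{\cal L}_{\rm light}+\Tr\big\{{\rm S}^\dagger(i\partial_0-V_s){\rm S}+{\rm O}^\dagger(iD_0-V_o){\rm O}\big\}\nn\\
&+gV_A\Tr\big\{{\rm O}^\dagger\br\cdot\bE\,{\rm S}+{\rm h.c.}\big\}
+g\frac{V_B}{2}\Tr\big\{{\rm O}^\dagger\{\br\cdot\bE,{\rm O}\}\big\}\nn\\
&+g\frac{V_C}{8}r^{\langle i}r^{j\rangle}\Tr\big\{{\rm O}^\dagger[D^iE^j,{\rm O}]\big\}
+g\frac{V_3}{24}r^{\langle i}r^jr^{k\rangle}\Tr\big\{{\rm O}^\dagger (D^iD^jE^k)\,{\rm S}+{\rm h.c.}\big\}+\dots
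\label{lag}
\end{align}
Angular brackets denote the traceless part.

We fix the operator basis by field redefinitions. They remove higher time derivatives of S and O, and trade $\bD\cdot\bE$ and $\bD\times{\bf B}-D_0\bE$ for light-quark currents. In singlet--octet operators they replace an overall $D_0$ by $\pm i\Delta$. Parity and charge conjugation then allow only the electric multipoles with odd $J$ as singlet--octet operators linear in the field strength. Every other singlet--octet operator contains at least two field strengths ($n\ge3$) or a light-quark bilinear. The only one with $n=2$ involves $r\,\br\cdot\bar q\boldsymbol\gamma T^bq$. It is not polynomial in $\br$, so it requires a soft gluon exchange, and its coefficient is $O(\als^2)$.

We can now list the graphs that renormalise $V_s$. They need two singlet--octet vertices, since otherwise they do not depend on $\Delta$.
\begin{itemize}
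\item $n=2$: two dipoles, needed through three loops.
\item $n=3$: three dipoles give zero, because there is no invariant symmetric tensor of rank three. A dipole with the light-quark operator has $k\ge3$ and is negligible.
\item $n=4$, $k=1$: one gluon joins the $J=1$ and $J=3$ vertices. This vanishes by rotational invariance.
\end{itemize}
The graphs that renormalise $V_A$ are those of the on-shell one-gluon amplitude with $J=1$.
\begin{itemize}
\item $n=1$: one dipole, needed through three loops.
\item $n=2$: two dipoles are even in $\br$ and cannot contribute. The light-quark operator has no on-shell one-gluon matrix element at one loop, so it has $k\ge3$.
\item $n=3$, $k=1$: three dipoles, or a dipole and the quadrupole $V_C$. The $J=3$ operator does not mix into $J=1$. Operators with two field strengths or a quark bilinear give scaleless one-loop integrals. These have no infrared pole, because the tree amplitude vanishes, and hence no ultraviolet pole.
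\end{itemize}

\subsection{pNRQCD matching coefficients}

At $\mu=\nu$ the coefficients are $V_{B,C}=1+O(\als)$ and
\begin{align}
\Delta(\nu)&=\frac{C_A\als}{2r}\left[1+a_1a+\delta_2a^2+O(a^3)\right],\qquad
\delta_2=a_2+\frac{\pi^2}{3}\beta_0^2+\pi^4-12\pi^2,
\label{gap}\\
V_A(\nu)&=1+\frac{197}{1440}\,C_A^2\als^2+O(\als^3).
\label{VA}
\end{align}
With $\kappa=2\als(\mu)r^2/(3\pi)$, their running to the required accuracy is
\begin{align}
\frac{dV_s}{d\ln\mu}&=-C_F\,\kappa\,V_A^2\Delta^3\left(1+c_1a_\mu+c_2a_\mu^2\right),
\label{RGs}\\
\frac{d\ln V_A}{d\ln\mu}&=-2\left(\gamma_2a_\mu^2+\gamma_3a_\mu^3\right)+\left(\frac{13}{16}C_A-C_F\right)\kappa\Delta^2,
\label{RGA}\\
\frac{d\ln\Delta}{d\ln\mu}&=\frac{C_A}{2}\,\kappa\Delta^2 .
\label{RGD}
\end{align}
Here $V_A$ is minimally subtracted, and $V_s$ is defined so that $\delta_{US}$ vanishes at $\mu=2\Delta$. The constants are
\begin{align}
c_1&=\frac{149}{3}+4\pi^2-\frac{20}{9}n_f,\label{c1}\\
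c_2&=\frac{70435}{18}+\frac{1517}{3}\pi^2-1026\zeta_3
-\left(\frac{9979}{27}+\frac{232}{9}\pi^2-\frac{140}{3}\zeta_3\right)n_f
+\left(\frac{524}{81}+\frac{8\pi^2}{27}\right)n_f^2,\label{c2}\\
\gamma_2&=6\pi^2,\qquad \gamma_3=8\pi^2+18\pi^4+\left(\frac{22}{3}\pi^2-2\pi^4\right)n_f,
\qquad a_1=\frac{31}{3}-\frac{10}{9}n_f,\label{gam}\\
a_2&=\frac{4343}{18}+36\pi^2-\frac94\pi^4+66\zeta_3-\left(\frac{1229}{27}+\frac{52}{3}\zeta_3\right)n_f+\frac{100}{81}n_f^2 .
\end{align}

Equation~(\ref{gap}) is the difference of the two-loop octet \cite{octet} and singlet \cite{twoloop} potentials. Equation~(\ref{RGD}) is from Ref.~\cite{PS}, and $c_1$ is equivalent to the result of Ref.~\cite{N4LO}. The $\gamma_i$ are the coefficients of $\gamma_{\parallel\perp}$ in Refs.~\cite{BCK1,BCK2}, defined by
\begin{equation}
\frac{d}{d\ln\mu^2}\,[O^{b\dagger}g\bE^b]=(\gamma_2a_\mu^2+\gamma_3a_\mu^3+\dots)\,[O^{b\dagger}g\bE^b].
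\label{opRG}
\end{equation}
This gives the first term of Eq.~(\ref{RGA}). Its second term, Eq.~(\ref{VA}) and Eq.~(\ref{RGs}) are derived in Section~\ref{secder}.

\subsection{The static energy}

{\bf Five loops}. Let $L=\ln(C_A\als e^{\gamma_E})$. For $N_c=3$,
\begin{align}
E_0(r)=-\frac{C_F\als}{r}\bigg\{&\sum_{n=0}^5e_na^n+144\pi^2a^3L
+144\pi^2a^4\Big[(c_1+3a_1)L-\beta_0L^2\Big]\nn\\
&+144\pi^2a^5\Big[b_1L-b_2L^2+\frac43\beta_0^2L^3\Big]+O(a^6L^4)\bigg\}.
\label{fixed}
\end{align}
The $e_n$ are numbers, known for $n\le3$ \cite{twoloop,threeloop}. The five-loop coefficients are
\begin{align}
b_1={}&\frac{56426}{9}+\frac{12931}{15}\pi^2-\frac{15}{4}\pi^4-828\zeta_3
-\left(\frac{20824}{27}+\frac{484}{9}\pi^2+\frac{16}{3}\zeta_3\right)n_f\nn\\
&+\left(\frac{1604}{81}+\frac{20}{27}\pi^2\right)n_f^2
\;\simeq\;13417.2-1308.44\,n_f+27.113\,n_f^2,
\label{b1}\\
b_2={}&\frac{4607}{3}+100\pi^2-\left(\frac{1666}{9}+\frac{16}{3}\pi^2\right)n_f+\frac{140}{27}n_f^2\nn\\
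\simeq{}&2522.6-237.75\,n_f+5.185\,n_f^2 .
\label{b2}
\end{align}

\noindent
{\bf N$^4$LL}. Let $x=\als(2\Delta)/(4\pi)$, with $\Delta$ from Eq.~(\ref{gap}). Up to terms $\als^{6+n}\ln^n\als/r$ with $n\ge0$,
\begin{align}
E_0(r)=V_s(\nu)+{}&\frac{4C_F}{3\beta_0}\,r^2V_A^2(\nu)\Delta^3(\nu)\,e^{-ha-h'a^2}\nn\\
&\times\left[\ln\frac xa+w_1(x-a)+\frac{w_2}{2}(x^2-a^2)-\frac{161\pi^2}{\beta_0}\,a^2\ln^2\frac xa\right],
\label{resummed}
\end{align}
where
\begin{gather}
h=\frac{2\gamma_2}{\beta_0},\qquad h'=\frac{\gamma_3}{\beta_0}-\frac{\beta_1\gamma_2}{\beta_0^2},\qquad
w_1=c_1+h-\frac{\beta_1}{\beta_0},\nn\\
w_2=c_2+hc_1+\frac{h^2}{2}+h'-\frac{\beta_1}{\beta_0}w_1-\frac{\beta_2}{\beta_0}.
\label{w}
\end{gather}
The initial condition $V_s(\nu)$ is a power series in $\als$ without logarithms. Equation~(\ref{resummed}) therefore fixes every term $\als^{5+n}\ln^n\als$ with $n\ge1$. The only N$^4$LL term left undetermined is the four-loop constant $e_4$. It may matter numerically, since $L$ is not large at the couplings of present lattice data.

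\section{Derivation}
\label{secder}

\subsection{The running of $V_s$}

By Section~\ref{seclag}, only the graphs with two dipoles are needed. They are given by the correlator of two chromoelectric fields joined by an adjoint Wilson line \cite{long}. In imaginary time,
\begin{equation}
\delta_{US}=-16\,C_F\,r^2V_A^2\int_0^\infty\frac{d\tau}{\tau^4}\,e^{-\tau\Delta}K(\tau,\mu),
\label{dUS}
\end{equation}
where the correlator is normalised to $K=a_\mu$ at leading order. With $\lambda=\ln(\mu\tau e^{\gamma_E}/2)$,
\begin{equation}
K=a_\mu\Big\{1+a_\mu(k_1+2\beta_0\lambda)+a_\mu^2\big[k_2+(2\beta_1+4\beta_0k_1+4\gamma_2)\lambda+4\beta_0^2\lambda^2\big]\Big\}.
\end{equation}
The logarithms follow from Eq.~(\ref{opRG}). The constants are \cite{EJ,BCK1,BCK2}
\begin{align}
k_1&=\frac{28}{3}+4\pi^2+\frac29n_f,\nn\\
k_2&=\frac{9011}{18}+\frac{175}{3}\pi^2-1026\zeta_3+\left(-\frac{497}{27}+\frac{32}{9}\pi^2+\frac{140}{3}\zeta_3\right)n_f-\frac{68}{81}n_f^2 .
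\end{align}
We have read them from Eqs.~(5.5) and (5.6) of Ref.~\cite{BCK2}, which give the invariant combination $K\exp(ha_\mu+h'a_\mu^2)$ for $n_f=0,2,3$. Three values suffice because $k_2$ is quadratic in $n_f$.

In dimensional regularisation the divergence of Eq.~(\ref{dUS}) at $\tau=0$ is proportional to $\Delta^3$. As in Ref.~\cite{BCK1}, we remove it by taking a derivative:
\begin{equation}
\frac{\partial}{\partial\ln\Delta}\frac{\delta_{US}}{\Delta^3}\equiv-\frac83C_Fr^2V_A^2\,{\cal A}(\Delta,\mu).
\end{equation}
From $\int_0^\infty d\tau\,\tau^{s-4}e^{-\tau\Delta}=\Gamma(s-3)\Delta^{3-s}$, the function ${\cal A}$ is obtained from $K$ by the replacement
\[
e^{s\lambda}\to\left(\frac{\mu}{2\Delta}\right)^s\frac{e^{\gamma_Es}\,\Gamma(1+s)}{(1-s)(1-s/2)(1-s/3)} .
\]
At $\mu=2\Delta$ this means $\lambda\to\frac{11}6$ and $\lambda^2\to\frac{85}{18}+\frac{\pi^2}6$. Hence ${\cal A}(\mu/2,\mu)=a_\mu(1+c_1a_\mu+c_2a_\mu^2)$ with
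\[
c_1=k_1+\frac{11}{3}\beta_0,\qquad
c_2=k_2+\frac{11}{3}(\beta_1+2\beta_0k_1+2\gamma_2)+\left(\frac{170}{9}+\frac{2\pi^2}{3}\right)\beta_0^2 ,
\]
which are Eqs.~(\ref{c1}) and (\ref{c2}). Integrating back,
\[
\delta_{US}=-\frac83C_Fr^2V_A^2\Delta^3\int_{\mu/2}^{\Delta}\frac{d\Delta'}{\Delta'}\,{\cal A}(\Delta',\mu).
\]
Any other integration constant adds $r^2V_A^2\Delta^3$ times a power series in $a_\mu$. This is a finite redefinition of $V_s$ and does not affect $E_0$.

At order $r^2$, the product $V_A^2{\cal A}$ is independent of $\mu$. Only the lower limit then contributes to $d\delta_{US}/d\ln\mu$, and $dE_0/d\ln\mu=0$ gives Eq.~(\ref{RGs}). The neglected terms are $O(\als^7/r)$.

\subsection{The matching of $V_A$}
\label{secmatch}

We work in $d=3-2\epsilon$ space dimensions and to first order in an ultrasoft background that solves the field equations. The soft gluons $\hat A_\mu$ are taken in the background Coulomb gauge, $\bD\cdot\hat{\bf A}=0$, so the effective Hamiltonian is covariant in the background. Integrands are expanded in the ultrasoft momenta. All pNRQCD loops are then scaleless, as are the soft graphs attached to a single source.

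Let $G_n(\bx)$ be the Fourier transform of $1/\bk^{2n}$, and $\phi_{1,2}=G_1(\bx-\bx_{1,2})$. We will use
\begin{equation}
G_n\propto|\bx|^{2n-d},\qquad G_{n+1}=\frac{\bx^2\,G_n}{2n(d-2n-2)},\qquad \nabla G_{n+1}=-\frac{\bx\,G_n}{2n}.
\label{Gn}
\end{equation}
The leading potential is $V=g^2G_1(\br)\,\TT$, so that $\Delta=g^2C_AG_1(\br)/2$.

\medskip\noindent
{\bf Order $\als^0$}. After the colour is transported to the origin, the sources couple through $-g\sum_jT_j^b\int_0^{\bx_j}d\bx\cdot\bE^b$. The singlet--octet part is
\begin{equation}
H=-g\,t^b\left[1+\tfrac1{24}(\br\cdot\nabla)^2+\dots\right]\br\cdot\bE^b .
\label{tree}
\end{equation}
The trace part of the second term is $r^2\nabla^2/120$, and $\nabla^2\to-\Delta^2$ on shell. In the basis (\ref{lag}) it gives
\begin{equation}
\delta_0V_A=-(r\Delta)^2/120 .
\label{d0}
\end{equation}

\noindent
{\bf Order $\als$}. In this gauge the mixing of $\hat A_0$ with $\hat{\bf A}$ is proportional to $\bE$. It affects the $\hat A_0$ propagator only at second order in the background. One-gluon exchange is therefore instantaneous and equals $g^2T_1^b[(-\bD^2)^{-1}]^{bc}(\bx_1,\bx_2)T_2^c$.

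Take a background with $A_0=0$, ${\bf A}\propto\pol\,e^{i\bk\cdot\bx}$ and $\bk\cdot\pol=0$. The term linear in ${\bf A}$ is proportional to $X^b$ times
\begin{equation}
2\!\int\! d^dx\,e^{i\bk\cdot\bx}\phi_1\,\pol\cdot\nabla\phi_2
=-\pol\cdot\br\int_0^1\!du\,e^{i(\frac12-u)\bk\cdot\br}\left[G_1(\br)-u(1-u)\bk^2G_2(\br)+O(\bk^4)\right],
\label{oge}
\end{equation}
where $u$ is a Feynman parameter. The $G_1$ term is the expansion of a straight Wilson line. Transporting the colour to the origin turns it into Eq.~(\ref{tree}), so on shell it equals the tree amplitude. The $G_2$ term is the operator $X^b\,\br\cdot(\bD\times{\bf B})^b$. It multiplies that amplitude by $1-\bk^2G_2/(6G_1)$, with $\bk^2=\Delta^2$. Eliminating this operator gives
\begin{equation}
\delta_1V_A=\frac{(r\Delta)^2}{12(4-d)} .
\label{d1}
\end{equation}

\noindent
{\bf Order $\als^2$}. Only the operator without derivatives is needed. We take a constant field, $A_0=-\bx\cdot\bE$ and ${\bf A}=0$, in which the operators responsible for Eqs.~(\ref{d0}) and (\ref{d1}) vanish. The graphs have two, three or four $\hat A_0$ legs on the sources.

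Graphs with four legs contain two instantaneous propagators and are iterations of lower-order terms. Graphs with two legs contain the one-loop $\hat A_0$ propagator. Time reflection reverses both $\bE$ and the relative time. The part of this propagator linear in $\bE$ therefore vanishes when integrated over the relative time. Inserting the background on the sources instead gives a factor $(\tau_1\bx_1-\tau_2\bx_2)\cdot\bE=\frac12(\tau_1+\tau_2)\,\br\cdot\bE$, where $\tau_{1,2}$ are the times of the two vertices. This is the iteration of the one-loop potential with the tree-level dipole.

Three legs give the H graph, familiar from the static potential \cite{ADM,QQQ}, with one Coulomb line replaced by the background. A transverse gluon is exchanged between two currents ${\bf J}^c=gf^{cbe}\Phi^b\nabla\Phi^e$, where $\Phi^b=g(T_1^b\phi_1+T_2^b\phi_2)-\bx\cdot\bE^b$. Up to gradients,
\[
{\bf J}^c=2g^3X^c\phi_1\nabla\phi_2-2g^2f^{ceb}(T_1^e\phi_1+T_2^e\phi_2)\bE^b .
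\]
The energy shift is $-\frac12\int J_i^c\,(-\nabla^2)^{-1}P_{ij}J_j^c$, with $P$ the transverse projector. Its part linear in $\bE$ is
\begin{equation}
\delta H=g^5f^{ceb}\{X^c,Q^e\}\,\bE^b\cdot{\bf I},\qquad
I_i=2\int d^dx\,W_{ij}(\bx-\bx_1)\,\phi_1\partial_j\phi_2,
\label{dH}
\end{equation}
where $W_{ij}=\delta_{ij}G_2+\partial_i\partial_jG_3$. The terms with $T_1^e$ and $T_2^e$ give the same integral, as the reflection $\bx\to-\bx$ shows.

We have $\partial_jW_{ij}=0$, and Eq.~(\ref{Gn}) gives $x_jW_{ij}=\frac14(d-1)x_iG_2$. Moving the derivative onto $\phi_1$ and using $-\nabla^2G_1=\delta^{(d)}$, we find
\[
\nabla_r^2\,{\bf I}=\frac{(d-1)(d-2)}{2}\,\frac{\br\,G_1G_2}{r^2}.
\]
The integral is homogeneous in $\br$, and $\nabla^2(\br\,r^p)=p(p+d)\,\br\,r^{p-2}$. With $p=6-2d$,
\begin{equation}
{\bf I}=\frac{(d-1)(d-2)}{4(3-d)(6-d)}\,\br\,G_1G_2 .
\label{I}
\end{equation}
By Eq.~(\ref{col2}), the singlet--octet element of $\delta H$ is $-2g\Delta^2\,t^b\bE^b\cdot{\bf I}/G_1^2$. Comparison with Eq.~(\ref{tree}) gives
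\begin{equation}
\delta_2V_A=-\frac{(d-1)(d-2)}{4(3-d)(4-d)(6-d)}\,(r\Delta)^2 .
\end{equation}

\noindent
{\bf Sum}. The two soft contributions add up to
\begin{equation}
\frac{\delta_1V_A+\delta_2V_A}{(r\Delta)^2}=\frac16\left[-\frac1{3-d}+\frac5{4-d}-\frac5{6-d}\right]
=-\frac1{12\epsilon}+\frac59+O(\epsilon).
\label{bare}
\end{equation}
In $d$ dimensions, $r\Delta=\frac12C_A\als[1+2\epsilon\ln(\mu/\nu)+\dots]$. Subtracting the pole and adding Eq.~(\ref{d0}),
\[
V_A(\mu)=1+\frac{C_A^2\als^2}{4}\left(\frac59-\frac1{120}-\frac13\ln\frac\mu\nu\right),
\]
which gives Eq.~(\ref{VA}). The logarithm implies $\gamma_2=\frac23\pi^2C_A^2$. For $N_c=3$ this is the value $6\pi^2$ that Ref.~\cite{BCK1} obtained from the ultraviolet divergences of the correlator.

\medskip\noindent
{\bf Check of the finite part}. Equation~(\ref{bare}) depends on colour only through the transition energy, so it must also hold for classical sources. Take a large $SU(2)$ charge at $\bx_1$ and a parallel test charge at $\bx_2$. A charged gluon at distance $\rho$ from $\bx_1$ has Coulomb energy $U(\rho)\propto\rho^{2-d}$, as in Ref.~\cite{Mandula}.

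Consider an electric $J=1$ wave of frequency $\omega$, with its angular components gauged away. Its time and radial components are $w(\rho)\cos\theta$ and, up to a phase, $v(\rho)\cos\theta$. With $\Omega=\omega-U$ and $e=w'-\Omega v$, the linearised Yang--Mills equations are
\[
(d-1)v=\rho^2(\Omega'w-\Omega e),\qquad e'+\frac{d-1}{\rho}\,e=\frac{d-1}{\rho^2}\,w+\Omega'v .
\]
Iterating from $w=\rho$, $e=1$ gives $v=\rho^2[U-\omega/(d-1)]$ and
\[
\frac w\rho=1+\frac{(2d-7)\,\rho^2U^2}{2(3-d)(6-d)}+\frac{d+1}{2(d-1)}\left[\frac{\rho^2\omega U}{4-d}-\frac{\rho^2\omega^2}{d+2}\right].
\]
The transition amplitude is $w(r)$ at the resonance $\omega=U(r)$. The tree-level amplitude is $\int_0^re\,d\rho$ at $U=0$, namely $r[1-\omega^2r^2/(6(d+2))]$. Their ratio is $1+\omega^2r^2$ times the right-hand side of Eq.~(\ref{bare}), for every $d$.

\subsection{The running of $V_A$ at order $r^3$}

We may set $V_A=V_B=V_C=1$ in these graphs. Indeed, at leading order in $r\Delta$ the one-loop equations for these three coefficients form a closed system. At the tree-level values their right-hand sides are given by the poles of Eq.~(\ref{oge}) at $d=3$, and there are none. The tree-level values are thus a fixed point at leading-log accuracy.

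\medskip\noindent
{\bf Three dipoles}. A gluon exchanged between two dipole vertices gives
\[
\Sigma(E)=-\kappa\int^\mu dk\,k^3\,t^c\frac1{k+V-E}\,t^c\;\to\;\kappa\ln\frac\mu\Delta\;t^c(V-E)^3t^c ,
\]
where we keep the ultraviolet logarithm. On shell, $t^c(V-E)^3t^c$ equals $C_F\Delta^3$ for the singlet and $-\Delta^3/(2N_c)$ for the octet. This reproduces Eq.~(\ref{RGD}).

We quote corrections to the dipole amplitude in units of $\kappa\Delta^2\ln(\mu/\Delta)$. The two wave-function factors $\frac12\Sigma'$ give $-\frac32[C_F+1/(2N_c)]=-\frac34C_A$. The vertex correction contains
\[
\sum_{l+m=2}t^c(V-V_o)^l\,t^b\,(V-V_s)^m\,t^c|S\rangle=\Delta^2\,t^ct^bt^c|S\rangle=\Delta^2\left(C_F-\tfrac14C_A\right)t^b|S\rangle .
\]
In the first step, $V-V_s=\Delta$, while $V-V_o$ is $0$ or $-\Delta$; the sum is $\Delta^2$ in both cases. The second step uses Eq.~(\ref{col1}) and $Q^e|S\rangle=0$. The three-dipole graphs give $C_F-C_A$ in total.

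\medskip\noindent
{\bf Dipole and quadrupole}. We extract the logarithm from the rescattering phase, in the manner of Ref.~\cite{CHW}. Let $\omega=-\Delta$ be the energy of the emitted gluon. The only threshold is that of the octet plus a gluon, so the loop is proportional to $\omega^2(-\omega-i0)^{-2\epsilon}$ times the tree amplitude. It has no infrared pole, because there is no tree amplitude proportional to $V_C$. Its cut at $\omega>0$ therefore fixes the ultraviolet logarithm. The relative correction is
\begin{equation}
-\frac{\omega^2}{2\pi^2}\,\overline M\,\ln\frac{\mu}{-\omega-i0},\qquad
\overline M=\frac32\Big\langle\sum_{\pol,\pol'}(\bn\cdot\pol')\,M\,(\bn\cdot\pol^*)\Big\rangle .
\label{cut}
\end{equation}
Here $\bn=\br/r$, and the average runs over both gluon directions. $M$ is the quadrupole part of the Born matrix element for $(\bk,\pol)\to(\bk',\pol')$ on the octet, for states normalised to $(2\pi)^3\delta^{(3)}(\bk-\bk')$.

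Translation invariance determines $M$. A static charge $T$ at ${\bf y}$ scatters a gluon of colour $T_g$ with matrix element $g^2\,T\!\cdot\!T_g\,(\pol\cdot\pol'^*)\,e^{-i{\bf q}\cdot{\bf y}}/{\bf q}^2$, where ${\bf q}=\bk'-\bk$. In the multipole expansion, its $O(y^2)$ term is the sum of one quadrupole and two dipole insertions. The two time orderings of the dipoles combine into a commutator and give $-\frac12g^2\,T\!\cdot\!T_g\,({\bf y}\cdot\pol)({\bf y}\cdot\pol'^*)$. We subtract this and sum over ${\bf y}=\pm\br/2$. Since $Q\cdot T_g=-C_A$ in an overall singlet,
\[
M=\frac{g^2C_Ar^2}{8}\left[(\hat{\bf q}\cdot\bn)^2\,\pol\cdot\pol'^*-(\bn\cdot\pol)(\bn\cdot\pol'^*)\right].
\]
This is traceless in $\bn$, as it must be.

Let $P$ and $P'$ be the transverse projectors of the two gluons, and $z=\hat\bk\cdot\hat\bk'$. Then $\Tr\,P'P=1+z^2$ and $\hat{\bf q}\cdot P'P\hat{\bf q}=z(1+z)/2$. Averaging over $\bn$ first,
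\[
\big\langle(\hat{\bf q}\cdot\bn)^2\,\bn\cdot P'P\bn\big\rangle=\tfrac1{15}\langle1+z+2z^2\rangle=\tfrac19,\qquad
\langle\bn\cdot P\bn\rangle^2=\tfrac49 .
\]
Thus $\overline M=-g^2C_Ar^2/16$, and Eq.~(\ref{cut}) gives $\frac3{16}C_A$ in the above units.

The two contributions sum to $C_F-\frac{13}{16}C_A$. The running of $V_A$ must cancel this, which gives the second term of Eq.~(\ref{RGA}).

The sign and normalisation of Eq.~(\ref{cut}) can be tested on the Coulomb matrix element itself. The difference between the magnetic and electric $J=1$ waves is $\overline M=g^2C_A/(4\omega^2)$. This gives $-C_Aa_\mu\ln\mu^2$, in agreement with the one-loop value $\gamma_{\perp\perp}-\gamma_{\parallel\perp}=-3a_\mu$ quoted in Ref.~\cite{BCK2}.

\subsection{Solution of the renormalisation group equations}

Since $\delta_{US}$ vanishes at $\mu=2\Delta$,
\begin{equation}
E_0=V_s(\nu)-\frac83C_Fr^2\int_\nu^{2\Delta}\frac{d\mu}{\mu}\,a_\mu\left(1+c_1a_\mu+c_2a_\mu^2\right)V_A^2(\mu)\Delta^3(\mu).
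\label{master}
\end{equation}
For $N_c=3$ we have $\kappa\Delta^2=96\pi^2a^2a_\mu$ at leading order. Equations~(\ref{RGA}) and (\ref{RGD}) then give
\[
\frac{d\ln(V_A^2\Delta^3)}{d\ln\mu}=-4\gamma_2a_\mu^2-4\gamma_3a_\mu^3+644\pi^2a^2a_\mu ,
\]
with solution
\[
\ln\frac{V_A^2(\mu)\Delta^3(\mu)}{V_A^2(\nu)\Delta^3(\nu)}=h(a_\mu-a)+h'(a_\mu^2-a^2)-\frac{322\pi^2}{\beta_0}\,a^2\ln\frac{a_\mu}{a}.
\]
We insert this in Eq.~(\ref{master}) and take $y=a_\mu$ as the integration variable. Equation~(\ref{resummed}) follows from
\[
\frac{\beta_0\,(1+c_1y+c_2y^2)\,e^{hy+h'y^2}}{\beta_0+\beta_1y+\beta_2y^2}=1+w_1y+w_2y^2+O(y^3).
\]

For the fixed-order result, let $\ell=\ln(\mu/\nu)$ and use $a_\mu/a=1-2\beta_0a\ell+a^2(4\beta_0^2\ell^2-2\beta_1\ell)$. The integral term of Eq.~(\ref{master}) becomes $-144\pi^2a^3C_F\als/r$ times
\[
\int_0^{L+a_1a+O(a^2)}\!\!d\ell\,\Big\{1+a\,(c_1+3a_1-2\beta_0\ell)+a^2\big(p_2-2b_2\ell+4\beta_0^2\ell^2\big)\Big\},
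\]
where
\[
p_2=c_2+3a_1(c_1+a_1)+3\delta_2+\frac{197}{5}\pi^2,\qquad
b_2=\beta_1+\beta_0(2c_1+3a_1)+2\gamma_2 .
\]
The last term of $p_2$ comes from $V_A^2(\nu)$. Integration gives Eq.~(\ref{fixed}) with $b_1=p_2-2\beta_0a_1$. Inserting the constants gives Eqs.~(\ref{b1}) and (\ref{b2}).

\subsection{Comparison with lower orders}

Re-expanded in $\als(1/r)$ and $\ln(C_A\als/2)$, the four-loop double and single logarithms of Eq.~(\ref{fixed}) have coefficients $-144\pi^2\beta_0$ and $144\pi^2[c_1+3(a_1+2\gamma_E\beta_0)-2\beta_0\ln2]$. These agree with Eqs.~(4) and (5) of Ref.~\cite{N4LO}.

At N$^3$LL, Eq.~(\ref{resummed}) agrees with Ref.~\cite{N3LL} if we set $\gamma_2=0$. That work found no two-loop running of $V_A$, and Ref.~\cite{hybrid} adopted this. However, Eq.~(\ref{I}) has a pole at $d=3$, and its residue matches the independent result of Ref.~\cite{BCK1}. The pole is not visible in momentum space, where ${\bf I}\propto{\bf q}/|{\bf q}|^5$ with a finite coefficient. It arises in the Fourier transform. For any $N_c$, the N$^3$LL energy of Ref.~\cite{N3LL} must therefore be supplemented by
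\begin{equation}
\delta E_0=\frac{4\pi C_FC_A^2}{9\beta_0^2}\,r^2\Delta^3\left[\als(2\Delta)-\als-\als\ln\frac{\als(2\Delta)}{\als}\right].
\end{equation}
This term starts at $\als^6\ln^2\als$, so it leaves the published fixed-order results unchanged. It is included in Eq.~(\ref{resummed}).

\end{document}
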